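\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HP}{\mathbb P^n(\mathbb H)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Eigenvalue Estimates for Arbitrary Dirac Bundles on\\
Quaternionic K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
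\maketitle

\begin{abstract}
We extend the eigenvalue estimate of Kramer, Semmelmann and Weingart to
Dirac operators twisted by arbitrary unitary connections. The constant
$\frac{n+3}{n+2}$ is retained under a bound on the $\spl(1)$--part of the
twisting curvature. The estimate is sharp for every non--negative value of
the curvature minimum, and the hypothesis is optimal for $n\ge4$. We also
prove estimates without this hypothesis and find new limiting manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cS$ be a Dirac bundle over a compact Riemannian manifold of dimension
$N$, i.~e.~a Hermitian Clifford module with a compatible unitary connection.
Its Dirac operator satisfies $D^2=\nabla^*\nabla+\cR$ with a curvature
endomorphism $\cR$. If $\rho$ is the minimum over the manifold of the
smallest eigenvalue of $\cR$, then Th.~Friedrich's argument \cite{fri} gives
\begin{equation}\label{fried}
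 \lambda^2\ \ge\ \frac N{N-1}\,\rho
\end{equation}
for every eigenvalue $\lambda$ of $D$ (see \cite{hem}, \cite{esh} for twisted
versions). For the spinor bundle $\cR=\frac\kappa4$, where $\kappa$ is the
scalar curvature.

Now let $M^{4n}$, $n\ge2$, be a compact connected quaternionic K\"ahler
manifold with $\kappa>0$. If $M$ is spin, W.~Kramer, U.~Semmelmann and
G.~Weingart \cite{ksw} proved for the spinor bundle the inequality
\begin{equation}\label{KSW}
 \lambda^2\ \ge\ \frac{n+3}{n+2}\,\frac\kappa4\,,
\end{equation}
which had been conjectured by O.~Hijazi and J.--L.~Milhorat \cite{him}.
Equality occurs on the quaternionic projective space and nowhere else
(\cite{ksw2}, \cite{ksw3}). The estimate was later carried over to foliations
\cite{hab}. Related bounds hold on other bundles associated with the holonomy
bundle and equipped with the Levi--Civita connection (\cite{sw}, \cite{hom},
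\cite{hs}). Milhorat \cite{mil} computed the first eigenvalue of every spin
Wolf space, and recent preprints (\cite{oai}, \cite{hlw}) present proofs of
the LeBrun--Salamon conjecture that $M$ is always a Wolf space. Granting
these, the first eigenvalue of the untwisted operator is completely known.

A classification of the metrics does not settle the problem for general Dirac
bundles, because their connections form an infinite dimensional space. For
these we know of no earlier improvement of the constant in (\ref{fried}) on
quaternionic K\"ahler manifolds. In this article we show that (\ref{KSW}) is
a special case of a sharp inequality for Dirac bundles.

A Dirac bundle over $M$ splits under $\Sp(1)$ as
$\cS=\cS_0\oplus\dots\oplus\cS_n$, where $\cS_r$ is a multiple of the
irreducible representation of dimension $r+1$. We define a second curvature
constant $\sigma\ge0$ by
$$
 \tfrac\kappa4-\sigma\ =\ \min\,\{\,\la\cR\varphi,\varphi\ra\ :\
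 \varphi\in\cS_n,\ |\varphi|=1\,\}\,.
$$
It depends on only three of the $2n(4n-1)$ components of the twisting
curvature, namely its contractions with the three local K\"ahler forms
(Lemma \ref{transfer}).

\begin{Theorem}\label{main}
Let $(M^{4n},g)$, $n\ge2$, be a compact quaternionic K\"ahler manifold with
$\kappa>0$, not necessarily spin, and let $\cS$ be a Dirac bundle over $M$
with
\begin{equation}\label{hyp}
 n\sigma+\rho\ \le\ \frac\kappa2\,.
\end{equation}
Then every eigenvalue $\lambda$ of its Dirac operator satisfies
\begin{equation}\label{est}
 \lambda^2\ \ge\ \frac{n+3}{n+2}\,\rho\,.
\end{equation}
\end{Theorem}

The spinor bundle has $\sigma=0$ and $\rho=\frac\kappa4$, so this contains
(\ref{KSW}). Since $0\le\sigma\le\frac\kappa4-\rho$, condition (\ref{hyp})
holds whenever $\sigma\le\frac{\kappa}{4n}$, and also whenever
$\rho\ge\frac{n-2}{n-1}\frac\kappa4$. In particular (\ref{est}) is true for
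all Dirac bundles if $n=2$. Without condition (\ref{hyp}) we have two
estimates. The first again contains (\ref{KSW}), and the second improves
(\ref{fried}) for all $n\ge2$.

\begin{Theorem}\label{general}
For $M$ as above and every Dirac bundle over $M$ the eigenvalues satisfy
\begin{equation}\label{two}
 \lambda^2\ \ge\ \frac{n+3}{n+2}\,\rho-\frac{2\sigma}{n+2}
 \qquad\mbox{and}\qquad
 \lambda^2\ \ge\ \frac{2n+3}{2n+2}\,\rho\,.
\end{equation}
\end{Theorem}

The next theorem shows how far these results are optimal.

\begin{Theorem}\label{sharp}
Let $M=\HP$.
\begin{itemize}
\item[(a)] For every $\rho\in[0,\frac\kappa4]$ there is a Dirac bundle with
 this value of $\rho$ which satisfies (\ref{hyp}) and attains equality in
 (\ref{est}).
\item[(b)] For $n\ge4$, Theorem \ref{main} becomes false if $\frac\kappa2$ in
 (\ref{hyp}) is replaced by any larger number.
\item[(c)] There is a Dirac bundle with $\rho>0$ and an eigenvalue $\lambda$
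 such that $\lambda^2\le\frac{2n}{2n-1}\,\rho$.
\end{itemize}
\end{Theorem}

Thus the best constant valid for all Dirac bundles lies between
$1+\frac1{2n+2}$ and $1+\frac1{2n-1}$, compared with $1+\frac1{4n-1}$ in
(\ref{fried}). We do not determine its exact value for $n\ge3$.

In contrast to the untwisted case, projective space is not the only limiting
manifold.

\begin{Theorem}\label{limit}
A Wolf space $G/K$ of dimension $4n\ge8$ carries a Dirac bundle with $\rho>0$
and $n\sigma+\rho<\frac\kappa2$ which attains equality in (\ref{est}) if and
only if $G$ has roots of two different lengths. These spaces are
$$
 \HP,\qquad \widetilde{\mathrm{Gr}}_4(\mathbb R^{n+4})\ \ (n\mbox{ odd}),
 \qquad \mathbf G_2/\SO(4),\qquad \mathbf F_4/\Sp(3)\cdot\Sp(1)\,.
$$
\end{Theorem}

None of our proofs uses the LeBrun--Salamon conjecture. If it is granted, the
restriction to Wolf spaces in Theorem \ref{limit} can be dropped.

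The proof in \cite{ksw} reduces to eigenspinors in $\cS_r\oplus\cS_{r+1}$.
The K\"ahler estimates for twisted operators in \cite{gih} and \cite{nap}
likewise work with eigenspinors in one or two summands. This reduction is not
available to us, since in general $D^2$ does not preserve the splitting of
$\cS$. We estimate $\nabla^*\nabla$ instead, which does. The two
Weitzenb\"ock formulas we use are twisted versions of the second and third
rows of the matrix formula in \cite{ksw}, written with conformal weight
operators as in \cite{hom} and \cite{sw2}. The main new step is Lemma
\ref{transfer}, which controls their curvature terms by $\rho$ and $\sigma$.
The second inequality in (\ref{two}) needs a separate argument, in which the
signs of the components of an eigenspinor are changed.

\section{Dirac Bundles on a Quaternionic K\"ahler Manifold}

\subsection{Preliminaries on Representations}

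Let $H$ and $E$ be the standard representations of $\Sp(1)$ and $\Sp(n)$. The
tangent representation $T$ has complexification $H\otimes E$, and
\begin{equation}\label{so}
 \so(T)=\spl(1)\oplus\spl(n)\oplus\mathfrak m\,,\qquad
 \mathfrak m^{\mathbb C}=\Sym^2H\otimes\Lambda^2_\circ E\,,
\end{equation}
where $\Lambda^d_\circ E$ is the primitive part of $\Lambda^dE$. Throughout,
$\{e_i\}$ is an orthonormal basis of $T$, and $\so(T)$ carries the scalar
product $\sum_ig(Ae_i,Be_i)$. The algebra $\spl(1)$ is spanned by complex
structures $J_1,J_2,J_3=J_1J_2$ with $|J_a|^2=4n$.

The Casimir operator $-\sum_aJ_a^2$ acts on $\Sym^pH$ by $c_p=p(p+2)$. Hence
\begin{equation}\label{CG}
 \sum_aJ_a\otimes J_a=\tfrac12(c_p+c_q-c_j)
 \qquad\mbox{on}\quad\Sym^jH\subset\Sym^pH\otimes\Sym^qH\,.
\end{equation}
If $\{A_k\}$ is an orthonormal basis of $\spl(n)$, then $-4\sum_kA_k^2$ acts
on the representation of highest weight $(m_1,\dots,m_n)$ by
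\begin{equation}\label{casE}
 \sum_im_i(m_i+2n-2i+2)\,.
\end{equation}
On $\Lambda^d_\circ E$ this equals $d(2n+2-d)$.

\subsection{Clifford Multiplication}

An element $A\in\so(T)$ acts on the spinor module $\Sigma$ by
$\widehat A=\frac14\sum_ie_i\cdot Ae_i$, and $[\widehat A,X]=AX$ for $X\in T$.
We recall from \cite[Section 2.2]{ksw} that
$$
 \Sigma=\bigoplus_{r=0}^n\Sigma_r\,,\qquad
 \Sigma_r=\Sym^rH\otimes\Lambda_\circ^{n-r}E\,,\qquad
 T\cdot\Sigma_r\subset\Sigma_{r-1}\oplus\Sigma_{r+1}\,.
$$
Let $P_r$ be the projection onto $\Sigma_r$.

\begin{Lemma}\label{ab}
For $0\le r\le n-1$ we have $-\sum_iP_{r+1}e_iP_re_iP_{r+1}=a_rP_{r+1}$ and
$-\sum_iP_re_iP_{r+1}e_iP_r=b_rP_r$, where
$$
 a_r=\frac{2(r+1)(n+r+3)}{r+2}\,,\qquad b_r=\frac{2(r+2)(n-r)}{r+1}\,.
$$
\end{Lemma}

\begin{proof}
These constants appear in \cite{ksw2}, but we include a short derivation. By
Schur's lemma both operators are scalars. Put $a_{-1}=b_n=0$. From
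$-\sum e_ie_i=4n$ we get $a_{r-1}+b_r=4n$. For $J=J_a$ we have
$\widehat J^2X=X\widehat J^2+2(JX)\widehat J-X$. Therefore
$C=-\sum_a\widehat J_a^2$ satisfies $-\sum_ie_iCe_i=(4n-8)C+12n$. On
$\Sigma_r$ this reads
$$
 c_{r-1}a_{r-1}+c_{r+1}b_r=(4n-8)c_r+12n\,.
$$
Solving the two linear equations gives the result.
\end{proof}

Locally a Dirac bundle is the tensor product of the spinor bundle with a
Hermitian bundle $W$ carrying a unitary connection \cite[Chapter 3]{bgv}. The
$P_r$ are parallel sections of the complex Clifford bundle. They define the
parallel orthogonal splitting $\cS=\bigoplus\cS_r$, with fibres
$\Sigma_r\otimes W$. We write $D=D^++D^-$ with
$D^\pm:\Gamma(\cS_r)\to\Gamma(\cS_{r\pm1})$.

The components $\mu^\pm:T\otimes\Sigma_r\to\Sigma_{r\pm1}$ of Clifford
multiplication satisfy $\mu^+(\mu^+)^*=a_r$ and $\mu^-(\mu^-)^*=b_{r-1}$ by
Lemma \ref{ab}, and $\mu^+(\mu^-)^*=0$ by Schur's lemma. Consequently
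\begin{equation}\label{bessel}
 |\nabla\psi|^2\ \ge\ \frac1{a_r}|D^+\psi|^2+\frac1{b_{r-1}}|D^-\psi|^2
 \qquad\mbox{for }\psi\in\Gamma(\cS_r)\,,
\end{equation}
where the first term is omitted for $r=n$ and the second for $r=0$.

\section{The Curvature of a Dirac Bundle}

We use the convention $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a
2--form $\omega$ and $A\in\so(T)$ we put $\omega(A)=\sum_i\omega_{e_i,Ae_i}$.
We also abbreviate
$$
 u=\frac{\kappa}{4(n+2)}\,.
$$
By Alekseevskii's decomposition (see \cite[Section 3.3]{ksw}), $\kappa$ is
constant and the Riemannian curvature tensor is a multiple of that of $\HP$
plus an element of $\Sym^2\spl(n)$. All we need from this is
\begin{equation}\label{RJ}
 R(J_a)=-2u\,J_a\,,\qquad R(A)=0\quad\mbox{for }A\in\mathfrak m\,.
\end{equation}

The curvature of $\cS$ is $R^\cS_{X,Y}=\widehat{R_{X,Y}}+F_{X,Y}$. The
twisting curvature $F$, locally the curvature of $W$, commutes with Clifford
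multiplication. For an orthonormal basis $\{A_k\}$ of $\so(T)$ the
Lichnerowicz formula \cite[Theorem 3.52]{bgv} takes the form
\begin{equation}\label{lich}
 2\sum_k\widehat A_k\,\widehat{R(A_k)}=\frac\kappa4\,,\qquad
 \cR=\frac\kappa4+\cF\,,\qquad
 \cF=\frac12\sum_{i,j}e_ie_jF_{e_i,e_j}=2\sum_k\widehat A_k\,F(A_k)\,.
\end{equation}
A basis adapted to (\ref{so}) splits the last sum as
$\cF=\cF^H+\cF^E+\cF^{\mathfrak m}$. All three terms are Hermitian, and the
first two preserve every $\cS_r$. Explicitly,
$\cF^H=\frac1{2n}\sum_a\widehat J_aF(J_a)$.

\begin{Lemma}\label{transfer}
\begin{itemize}
\item[(a)] The minimum over $M$ of the smallest eigenvalue of $\cF^H$ on
 $\cS_n$ is $-\sigma$, and $0\le\sigma\le\frac\kappa4-\rho$.
\item[(b)] On $\cS_r$, $1\le r\le n$, we have
 $\cF^H\ge-\frac{r+2}{n+2}\,\sigma$.
\item[(c)] On all of $\cS$ we have $\cF^E\ge\rho-\frac\kappa4$.
\end{itemize}
\end{Lemma}

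\begin{proof}
We work in one fibre $\Sigma\otimes W$.

(a) The map $A\mapsto P_n\widehat AP_n$ is $\Sp(n)$--equivariant, and $\Sp(n)$
acts trivially on $\Sigma_n=\Sym^nH$. Since $\spl(n)\oplus\mathfrak m$ has no
trivial $\Sp(n)$--summand, the map vanishes on it. Hence
$P_n\cF P_n=\cF^HP_n$. This operator is trace--free, so $\sigma\ge0$. The
upper bound for $\sigma$ follows from the definitions.

(b) Let $Q_r=\frac1{2n}\sum_aJ_a\otimes F(J_a)$ on $\Sym^rH\otimes W$. On
$\Sigma_r\otimes W$ the operator $\cF^H$ is $Q_r$ tensored with the identity
of $\Lambda^{n-r}_\circ E$. By (a) we have $Q_n\ge-\sigma$. The
Clebsch--Gordan formula provides an equivariant isometric embedding
$$
 \iota:\ \Sym^rH\longrightarrow\Sym^nH\otimes\Sym^{n-r}H\,.
$$
The adjoint representation occurs once in $\End(\Sym^rH)$, so
$\iota^*(J_a\otimes1)\iota=\gamma J_a$ with a number $\gamma$ independent of
$a$. Multiply this from the right by $-J_a$, use
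$\iota J_a=(J_a\otimes1+1\otimes J_a)\iota$ and sum over $a$. By (\ref{CG}),
$$
 \gamma\,c_r=c_n-\tfrac12(c_n+c_{n-r}-c_r)=r(n+2)\,,
$$
so that $\gamma=\frac{n+2}{r+2}$. Tensoring $\iota$ with the identity of $W$
we obtain $\gamma Q_r=\iota^*(Q_n\otimes1)\iota\ge-\sigma$.

(c) The group $\Sp(1)$ acts unitarily on the fibre through the factor
$\Sigma$. It commutes with the $F(A_k)$ and conjugates the $\widehat A_k$ by
the adjoint action. The $\Sp(1)$--invariant part of $\so(T)$ is $\spl(n)$.
Therefore $\cF^E=\int_{\Sp(1)}q\,\cF q^{-1}dq$, and every operator under the
integral is at least $\rho-\frac\kappa4$.
\end{proof}

\begin{Remark}
The positive map $B\mapsto\iota^*(B\otimes1)\iota$ used in (b) is known in
quantum information theory. It is the dual of the optimal cloning map for
qubits (\cite{gim}, \cite{wer}).
\end{Remark}

\begin{Lemma}\label{geom}
Suppose that $W$ is locally associated with a representation of the holonomy
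algebra and carries the Levi--Civita connection. If $\Sym^lH$ is its largest
$\Sp(1)$--type and $l\le n$, then $\sigma=\frac{l\kappa}{4n}$.
\end{Lemma}

\begin{proof}
By (\ref{RJ}) we have $Q_n=-\frac un\sum_aJ_a\otimes J_a$. By (\ref{CG}) the
largest eigenvalue of the sum is $\frac12(c_n+c_l-c_{n-l})=l(n+2)$.
\end{proof}

In particular every $M$ has Dirac bundles satisfying (\ref{hyp}) strictly,
namely the bundle associated with $\Sigma$ for even $n$ and with
$\Sigma\otimes H$ for odd $n$. The same is then true for all $C^1$--small
perturbations of their twisting connections.

\section{Two Weitzenb\"ock Formulas}

For $\mathfrak h=\spl(1)$ or $\spl(n)$ with orthonormal basis $\{A_k\}$,
consider the parallel Hermitian endomorphism
$B=4\sum_kA_k\otimes\widehat A_k$ of $TM\otimes\cS_r$. We denote it by $B^H$
and $B^E$ respectively. Round brackets and $\|\cdot\|$ refer to the
$L^2$--product.

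\begin{Lemma}\label{weitz}
On sections of $\cS_r$ we have
$$
 \nabla^*B^H\nabla=\frac{r(r+2)}n\,u+\cF^H\,,\qquad
 \nabla^*B^E\nabla=\frac{(n-r)(n+r+2)}n\,u+\cF^E\,.
$$
Moreover $B^H\le\frac{r+2}n$ and $B^E\le n+r+2$. For $r=0$ the eigenspace of
$B^E$ for the eigenvalue $n+2$ is the image of $(\mu^+)^*$.
\end{Lemma}

\begin{proof}
Since $B$ is parallel and the $A_k$ are skew,
$$
 \nabla^*B\nabla\psi
 =-4\sum_{k,i,j}g(A_ke_i,e_j)\,\widehat A_k\nabla^2_{e_j,e_i}\psi
 =2\sum_k\widehat A_k\,R^\cS(A_k)\,\psi\,.
$$
The twisting curvature contributes $\cF^H$ or $\cF^E$. For $\spl(1)$ the
Riemannian curvature contributes $-\frac un\sum_a\widehat J_a^2=\frac unc_r$
by (\ref{RJ}). The analogous sum over $\mathfrak m$ vanishes. By (\ref{lich})
the contribution for $\spl(n)$ is therefore
$\frac\kappa4-\frac unc_r=\frac un(n-r)(n+r+2)$.

By (\ref{CG}) the eigenvalues of $nB^H=\sum_aJ_a\otimes\widehat J_a$ are among
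$-r$ and $r+2$. Put $d=n-r$. On an irreducible summand of
$E\otimes\Lambda^d_\circ E$ with Casimir eigenvalue $c$ in the normalization
(\ref{casE}), the operator $B^E$ equals $\frac12(2n+1+d(2n+2-d)-c)$. The
possible summands are $\Lambda_\circ^{d-1}E$, $\Lambda_\circ^{d+1}E$ and the
Cartan product. They give the values $n+r+2$, $n-r$ and $-1$. For $r=0$ the
first of them corresponds to the only copy of $\Sigma_1$ in
$T\otimes\Sigma_0$.
\end{proof}

\begin{Proposition}\label{rough}
Every section $\psi$ of $\cS_r$ satisfies
\begin{align}
 \|\nabla\psi\|^2&\ \ge\ \Big(ru-\frac{n\sigma}{n+2}\Big)\|\psi\|^2\,,
 \label{H}\\
 \|\nabla\psi\|^2&\ \ge\ \Big(\frac{\rho}{n+2}-\frac{ru}n\Big)\|\psi\|^2\,.
 \label{E}
\end{align}
\end{Proposition}

\begin{proof}
Inequality (\ref{H}) is trivial for $r=0$. For $r\ge1$ it follows from
Lemmas \ref{weitz} and \ref{transfer}(b), which give
$$
 \frac{r+2}n\,\|\nabla\psi\|^2\ \ge\ (B^H\nabla\psi,\nabla\psi)
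 \ \ge\ \Big(\frac{r(r+2)}n\,u-\frac{r+2}{n+2}\,\sigma\Big)\|\psi\|^2\,.
$$
In the same way Lemma \ref{transfer}(c) gives
\begin{equation}\label{chain}
 (n+r+2)\,\|\nabla\psi\|^2\ \ge\ (B^E\nabla\psi,\nabla\psi)\ \ge\
 \Big(\frac{(n-r)(n+r+2)}n\,u-\Big(\frac\kappa4-\rho\Big)\Big)\|\psi\|^2\,.
\end{equation}
Divide by $n+r+2$. Since $\frac\kappa4-\rho\ge0$, the resulting coefficient
is at least
$\frac{n-r}nu-\frac1{n+2}(\frac\kappa4-\rho)=\frac\rho{n+2}-\frac{ru}n$.
\end{proof}

For the spinor bundle, (\ref{H}) says that
$D^2\ge\frac{n+r+2}{n+2}\frac\kappa4$ on $\cS_r$. This recovers the refined
estimate in \cite[Section 5]{ksw} as well.

\section{Proof of the Estimates}

All three estimates are trivial for $\rho\le0$, so we assume $\rho>0$. Let
$D\psi=\lambda\psi$ with $\|\psi\|=1$, and let $\psi_r$ be the component of
$\psi$ in $\cS_r$. Then $\lambda^2\ge\rho>0$. Since $D$ changes the parity of
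$r$, the section $\psi_{ev}=\psi_0+\psi_2+\dots$ is non--zero and satisfies
$D^2\psi_{ev}=\lambda^2\psi_{ev}$. The splitting of $\cS$ is parallel, so
\begin{equation}\label{even}
 (\lambda^2-\rho)\,\|\psi_{ev}\|^2\ \ge\ \|\nabla\psi_{ev}\|^2
 =\sum_{r\ \mathrm{even}}\|\nabla\psi_r\|^2\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $\|\nabla\psi_r\|^2\ge\frac\rho{n+2}\|\psi_r\|^2$ for all even
$r$. For $r=0$ this is (\ref{E}). For $r\ge2$ it follows from (\ref{H}),
because by (\ref{hyp})
\begin{equation}\label{rtwo}
 ru-\frac{n\sigma}{n+2}\ \ge\ \frac1{n+2}\Big(\frac\kappa2-n\sigma\Big)
 \ \ge\ \frac\rho{n+2}\,.
\end{equation}
Now (\ref{even}) gives $\lambda^2-\rho\ge\frac\rho{n+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For the first inequality it suffices by (\ref{even}) to show
$\|\nabla\psi_r\|^2\ge\frac{\rho-2\sigma}{n+2}\|\psi_r\|^2$ for even $r$. For
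$r=0$ use (\ref{E}). Let $r\ge2$. If $(r-1)u\ge\frac{n\sigma}{n+2}$, then the
coefficient in (\ref{H}) is at least $u\ge\frac\rho{n+2}$. Otherwise
$\frac{ru}n\le\frac{2(r-1)u}n<\frac{2\sigma}{n+2}$, and (\ref{E}) applies.

For the second inequality consider the sections $\xi_r=D^+\psi_{r-1}$ and
$\zeta_r=D^-\psi_{r+1}$ of $\cS_r$, and put $t_r=\mathrm{Re}\,(\xi_r,\zeta_r)$.
Here $\xi_0=\zeta_n=0$, hence $t_0=t_n=0$. The eigenvalue equation reads
$\xi_r+\zeta_r=\lambda\psi_r$, so that
\begin{equation}\label{sum}
 \lambda^2=\sum_r\big(\|\xi_r\|^2+\|\zeta_r\|^2+2t_r\big)\,.
\end{equation}
As $D$ is symmetric, $(\xi_{r+1},\psi_{r+1})=(\psi_r,\zeta_r)$. Multiplying
by $\lambda$ and taking real parts we find
\begin{equation}\label{edge}
 \|\xi_{r+1}\|^2-\|\zeta_r\|^2=t_r-t_{r+1}\,,\qquad 0\le r\le n-1\,.
\end{equation}
Put $\eta=\frac1{2n+3}$. Since $a_rb_r=4(n+r+3)(n-r)\le(2n+3)^2$, we have
$\frac1{a_r}+\frac1{b_r}\ge2\eta$. We use (\ref{bessel}), then (\ref{edge})
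and (\ref{sum}), and sum by parts:
\begin{align}
 \|\nabla\psi\|^2
 &\ \ge\ \sum_{r=0}^{n-1}\Big(\frac1{a_r}\|\xi_{r+1}\|^2
      +\Big(2\eta-\frac1{a_r}\Big)\|\zeta_r\|^2\Big)\nonumber\\
 &\ =\ \eta\sum_{r=0}^n\big(\|\xi_r\|^2+\|\zeta_r\|^2\big)
      +\sum_{r=0}^{n-1}\Big(\frac1{a_r}-\eta\Big)(t_r-t_{r+1})
 \ =\ \eta\lambda^2-\sum_{r=1}^{n-1}k_rt_r\,.\label{grad}
\end{align}
Here $k_r=2\eta+\frac1{a_{r-1}}-\frac1{a_r}$. The $a_r$ increase from
$a_0=n+3$, so $0\le k_r\le4$.

It remains to absorb the terms with $t_r>0$. Choose signs
$\varepsilon_r=\pm1$ recursively such that
$\varepsilon_{r-1}\varepsilon_{r+1}t_r=-|t_r|$ for $1\le r\le n-1$, and put
$\varphi=\sum_r\varepsilon_r\psi_r$. Then $\|\varphi\|=1$ and
$\|\nabla\varphi\|=\|\nabla\psi\|$. The component of $D\varphi$ in $\cS_r$ is
$\varepsilon_{r-1}\xi_r+\varepsilon_{r+1}\zeta_r$, so (\ref{sum}) gives
$\|D\varphi\|^2=\lambda^2-4\sum_r\max(t_r,0)$. The Lichnerowicz formula for
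$\varphi$ and (\ref{grad}) now imply
$$
 \rho\ \le\ \|D\varphi\|^2-\|\nabla\varphi\|^2
 \ \le\ (1-\eta)\lambda^2+\sum_{r=1}^{n-1}\big(k_rt_r-4\max(t_r,0)\big)
 \ \le\ \frac{2n+2}{2n+3}\,\lambda^2\,.
$$
This is the second inequality.
\end{proof}

\section{Sharpness and the Limiting Case}

\subsection{Homogeneous Dirac Bundles}

Let $M=G/K$ be a Wolf space \cite{wolf}, with
$\mathfrak g=\mathfrak k\oplus T$ and the metric induced by an invariant
scalar product on $\mathfrak g$. Let $\{Z_k\}$ be an orthonormal basis of
$\mathfrak k$ and put $\Cas=-\sum_kZ_k^2$. On a unitary representation this
operator is non--negative, and its kernel consists of the invariant vectors.

The canonical connection of a homogeneous bundle has curvature
$-[X,Y]=-\sum_kg([Z_k,X],Y)Z_k$. By (\ref{lich}) it follows that
$\Cas=\frac\kappa8$ on $\Sigma$, and that $\cF=-2\sum_kZ_k\otimes Z_k$ on
$\Sigma\otimes W$. We mark objects belonging to the canonical connection by
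a superscript $0$ and obtain R.~Parthasarathy's formula \cite{par} in the form
\begin{equation}\label{parth}
 \cR^0=\Cas_{\Sigma\otimes W}+\frac\kappa8-\Cas_W\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $G=\Sp(n+1)$ and $K=\Sp(n)\times\Sp(1)$. As twisting module we take the
$G$--representation
$$
 W=\Lambda^n_\circ(E\oplus H)
 =\Sigma_0\oplus\Sigma_1\oplus\Lambda_\circ^{n-2}E\,,
$$
which also underlies the quaternionic Killing equation of \cite{ksw2}. For
$0\le s\le1$ let $\nabla^s_X=\nabla_X^0+sX_W$, where $X_W$ is the action of
$X\in T\subset\mathfrak g$ on $W$. This connection is unitary. The 1--form
$X\mapsto X_W$ is $\nabla^0$--parallel, so the twisting curvature is
$-[X,Y]_W+s^2[X_W,Y_W]=(1-s^2)F^0_{X,Y}$. With Lemma \ref{geom} we get
$$
 \cR^s=s^2\,\frac\kappa4+(1-s^2)\,\cR^0\,,\qquad
 \sigma=(1-s^2)\,\frac\kappa{4n}\,.
$$
In particular (\ref{hyp}) holds.

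By (\ref{casE}), $\Cas$ acts on $\Lambda^d_\circ E$ by $\nu\,d(2n+2-d)$ with a
constant $\nu$. The case $d=n$ gives $\nu\,n(n+2)=\frac\kappa8$,
i.~e.~$\nu=\frac u{2n}$. It follows that $\Cas_W\le\frac\kappa8$, and so
$\cR^0\ge0$ by (\ref{parth}). Let $\psi$ be the $\nabla^0$--parallel section
given by an invariant unit vector in
$\Sigma_0\otimes\Sigma_0\subset\Sigma\otimes W$. Then $\cR^0\psi=0$. Hence
$\rho=s^2\frac\kappa4$ and $\cR^s\psi=\rho\psi$.

By (\ref{casE}) with $n+1$ in place of $n$, the Casimir operator of $G$ acts
on $W$ by $\nu\,n(n+4)$. Therefore $-\sum_i(e_i)_W^2$ acts on
$\Sigma_0\subset W$ by $\nu\,n(n+4)-\nu\,n(n+2)=u$. Thus
$|\nabla^s\psi|^2=s^2u=\frac\rho{n+2}$ and
$\|D^s\psi\|^2=\frac{n+3}{n+2}\rho\,\|\psi\|^2$. By Theorem \ref{main} this
Rayleigh quotient is the smallest eigenvalue of $(D^s)^2$.
\end{proof}

The remaining examples come from a second construction. On any Wolf space
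$\Sigma$ is a sum of pairwise inequivalent irreducible $\mathfrak k$--modules
\cite{par}. Let $V\subset\Sigma_r$ and $V'\subset\Sigma_{r+1}$ be two of
them, with projections $P$ and $P'$. We call them \emph{adjacent} if
$P'XP\ne0$ for some $X\in T$. In this case
$$
 -\sum_iP'e_iPe_iP'=aP'\,,\qquad-\sum_iPe_iP'e_iP=bP
$$
with positive numbers $a,b$, and taking traces gives $a\dim V'=b\dim V$.

\begin{Proposition}\label{pair}
For adjacent $V\subset\Sigma_r$ and $V'\subset\Sigma_{r+1}$ there is a family
of Dirac bundles, defined for small $s>0$, with an eigenvalue $\lambda$ such
that
$$
 \lambda^2=s^2ab\,,\qquad
 \rho=\Big(1-\frac1{\min(a,b)}\Big)\lambda^2\,,\qquad
 \lim_{s\to0}\,(n\sigma+\rho)=(r+1)\,\frac\kappa4\,.
$$
\end{Proposition}

\begin{proof}
The space $\Hom(V\oplus V',\Sigma)$ is a $K$--module even if $M$ is not spin.
The associated bundle is a Dirac bundle for Clifford multiplication on
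$\Sigma$ and the connection
$$
 \nabla^s_X\varphi=\nabla_X^0\varphi-s\,\varphi\circ(PXP'+P'XP)\,.
$$
The $K$--invariant elements of the fibre are spanned by $P$ and $P'$, which we
regard as $\nabla^0$--parallel sections. We have $\nabla^s_XP=-sPXP'$. The
element $D^sP=-s\sum_ie_iPe_iP'$ is invariant and vanishes on $V$, so it
equals $saP'$. Likewise $D^sP'=sbP$. Hence $\pm s\sqrt{ab}$ are eigenvalues
of $D^s$. Furthermore
$$
 |\nabla^sP|^2=s^2b\,|P|^2\,,\qquad|\nabla^sP'|^2=s^2a\,|P'|^2\,.
$$

As the added 1--form is parallel, $\cR^s=\cR^0+s^2Q$ with a $K$--equivariant
Hermitian $Q$ independent of $s$. Thus $\cR^s$ preserves the span of $P,P'$
and its orthogonal complement. It also preserves the parity of $r$, so $P$
and $P'$ are eigenvectors. By the integrated Lichnerowicz formula their
eigenvalues are $s^2(ab-b)$ and $s^2(ab-a)$. On the complement $\cR^0$ is
positive definite by (\ref{parth}), because $\Cas_W=\frac\kappa8$. For small
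$s$ we conclude that $\rho=s^2(ab-\max(a,b))$. The limit follows from Lemma
\ref{geom} with $l=r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b) and (c)]
On $\HP$ we may take $V=\Sigma_r$ and $V'=\Sigma_{r+1}$, so that $a=a_r$ and
$b=b_r$.

For (b) let $r=1$. If $n\ge4$, both $a_1=\frac43(n+4)$ and $b_1=3(n-1)$ exceed
$n+3$. Hence $\lambda^2<\frac{n+3}{n+2}\rho$ for all small $s$, while
$n\sigma+\rho$ tends to $\frac\kappa2$.

For (c) let $k=\lfloor\sqrt{n+1}\rfloor$ and $r=k-1$. Then
$$
 a_r=2n+2\Big(k+1-\frac{n+1}{k+1}\Big)\ge2n\,,\qquad
 b_r=2n+2\Big(\frac{n+1}k-k\Big)\ge2n\,,
$$
and so $\rho\ge\frac{2n-1}{2n}\lambda^2>0$.
\end{proof}

\subsection{The Limiting Wolf Spaces}

We first describe adjacency in terms of roots. By \cite{wolf} the factor
$\Sp(1)$ of $K$ belongs to a long root $\theta$ of $G$. The roots of $K$ are
$\pm\theta$ and the roots orthogonal to $\theta$. The weights of $T$ are the
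roots $\beta$ with $\la\beta,\theta^\vee\ra=\pm1$.

Fix positive roots for $K$ including $\theta$, with half sum $\delta_K$. By
\cite{par} the irreducible summands $V_\Phi$ of $\Sigma$ correspond to the
positive systems $\Phi$ of $G$ containing these roots. The highest weight of
$V_\Phi$ is $\delta_\Phi-\delta_K$, where $\delta_\Phi$ is the half sum of
$\Phi$. A highest weight vector is the pure spinor annihilated by the root
vectors of $T^{\mathbb C}$ with roots in $\Phi$. In particular
$V_\Phi\subset\Sigma_r$ with $r=\la\delta_\Phi,\theta^\vee\ra-1$.

\begin{Lemma}\label{roots}
If all roots of $G$ have the same length, every summand of $\Sigma_1$ is
adjacent to two different summands of $\Sigma_0$. Otherwise there is a summand
$V'\subset\Sigma_1$ which is adjacent to exactly one summand
$V\subset\Sigma_0$ and satisfies $\dim V'\ge\dim V$.
\end{Lemma}

\begin{proof}
If $V_\Psi$ occurs in $T\otimes V_\Phi$, then $\delta_\Psi=\delta_\Phi-\beta$
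for a weight $\beta$ of $T$. From $|\delta_\Psi|=|\delta_\Phi|$ we get
$\la\delta_\Phi,\beta^\vee\ra=1$. Hence $\beta$ is simple for $\Phi$, and
$\Psi=s_\beta\Phi$ for the reflection $s_\beta$. Conversely, let a weight
$\beta$ of $T$ be simple for $\Phi$. Then Clifford multiplication by the root
vector of $-\beta$ maps the pure spinor of $\Phi$ to a non--zero multiple of
that of $s_\beta\Phi$, so the two summands are adjacent.

Now let $V_\Phi\subset\Sigma_1$. The adjacent summands of $\Sigma_0$
correspond to the simple roots $\beta$ with $\la\beta,\theta^\vee\ra=1$.
Since $\la\delta_\Phi,\theta^\vee\ra=2$, we have
$\theta^\vee=\beta_1^\vee+\beta_2^\vee$ with simple roots $\beta_1,\beta_2$
joined in the Dynkin diagram. All other simple roots have
$\la\beta,\theta^\vee\ra\le0$. If $\beta_1$ and $\beta_2$ have the same
length, both have $\la\beta,\theta^\vee\ra=1$. This proves the first claim.
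If $\beta_1$ is long and $\beta_2$ is short, only $\beta_2$ has this property.

The latter case does occur when $G$ has two root lengths. Indeed, any
positive system contains such a pair of simple roots, and
$s_{\beta_2}\beta_1$ is a long root with coroot $\beta_1^\vee+\beta_2^\vee$.
We move this root to $\theta$ by the Weyl group. Reflections in roots
orthogonal to $\theta$ then make the system contain the positive roots of $K$.

For this $\Phi$ put $V'=V_\Phi$ and $V=V_{s_{\beta_2}\Phi}$. By Weyl's formula
$\dim V'/\dim V=\Pi(\theta)/\Pi(\beta_1)$, where $\Pi(\alpha)$ is the product
of the numbers $\la\delta_\Phi,\gamma^\vee\ra$ over all $\gamma\in\Phi$ equal
or orthogonal to $\alpha$. We go through the types, using standard
coordinates $x_i$.
\begin{itemize}
\item For $C_{n+1}$ and $G_2$ the Weyl group of $K$ has index $n+1$ in that of
 $G$, so every $\Sigma_r$ is irreducible. The ratio of dimensions is
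 $b_0/a_0=\frac{4n}{n+3}>1$.
\item For $B_l$ we have $\beta_1=x_{l-1}-x_l$ and $\theta=x_{l-1}+x_l$. Both
 products run over the same roots, and the ratio is $1$.
\item For $F_4$ we have $\delta_\Phi=\frac12(11,5,3,1)$, $\beta_1=x_3-x_4$ and
 $\theta=x_3+x_4$. The products differ only in the roots
 $\frac12(x_1\pm x_2\pm(x_3-x_4))$ for $\Pi(\theta)$ and
 $\frac12(x_1\pm x_2\pm(x_3+x_4))$ for $\Pi(\beta_1)$. The ratio is
 $\frac{9\cdot7\cdot4\cdot2}{10\cdot6\cdot5\cdot1}>1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Suppose that $G$ has two root lengths, and take $V,V'$ from Lemma
\ref{roots}. Then $P_0XP'=PXP'$ for all $X\in T$. Hence $a=a_0=n+3$, and
$b=a\dim V'/\dim V\ge n+3$. For small $s$, Proposition \ref{pair} with $r=0$
gives a Dirac bundle with $\lambda^2=\frac{n+3}{n+2}\rho>0$ and
$n\sigma+\rho<\frac\kappa2$.

Suppose now that all roots have the same length, and that equality holds for
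some Dirac bundle with $\rho>0$ and $n\sigma+\rho<\frac\kappa2$. The last
inequality in (\ref{rtwo}) is then strict. So (\ref{even}) forces
$\psi_{ev}=\psi_0\ne0$ and $\|\nabla\psi_0\|^2=\frac\rho{n+2}\|\psi_0\|^2$.

The irreducible summands $V\subset\Sigma_0$ define a parallel orthogonal
splitting of $\cS_0$. Every component of $\psi_0$ satisfies (\ref{E}), and
hence satisfies it with equality. Let $\varphi$ be a non--zero component, with
values in $V\otimes W$. Equality holds in (\ref{chain}) for $\varphi$, so by
Lemma \ref{weitz} its derivative lies in the image of $(\mu^+)^*$. This means
that $\nabla_X\varphi=P_0(X\cdot\chi)$ for a section $\chi$ of $\cS_1$. Since
$\nabla_X\varphi$ lies in $V\otimes W$, the section $\chi$ takes values in
$U\otimes W$, where
$$
 U=\{\,v\in\Sigma_1\ :\ P_0(X\cdot v)\in V\mbox{ for all }X\in T\,\}\,.
$$
This is a $\mathfrak k$--submodule of $\Sigma_1$ whose summands are adjacent
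to no summand of $\Sigma_0$ other than $V$. By Lemma \ref{roots} it is zero.
Thus $\nabla\varphi=0$, which contradicts $\rho>0$.
\end{proof}

\begin{thebibliography}{KSW98-2}

\bibitem[BGV92]{bgv} Berline, N., Getzler, E., Vergne, M.,
 Heat Kernels and Dirac Operators, Springer, 1992.

\bibitem[EsH14]{esh} Espinosa, M., Herrera, R.,
 Spinorially twisted Spin structures, I: curvature identities and eigenvalue
 estimates, arXiv:1409.6246.

\bibitem[Fri80]{fri} Friedrich, Th.,
 Der erste Eigenwert des Dirac--Operators einer kompakten Riemannschen
 Mannigfaltigkeit nichtnegativer Skalarkr\"ummung,
 Math. Nachr. 97, 1980, 117--146.

\bibitem[GiH11]{gih} Ginoux, N., Habib, G.,
 The spectrum of the twisted Dirac operator on K\"ahler submanifolds of the
 complex projective space, arXiv:1101.4830.

\bibitem[GiM97]{gim} Gisin, N., Massar, S.,
 Optimal quantum cloning machines, Phys. Rev. Lett. 79, 1997, 2153--2156.

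\bibitem[Hab07]{hab} Habib, G.,
 Eigenvalues of the basic Dirac operator on quaternion--K\"ahler foliations,
 arXiv:0707.0203.

\bibitem[HeM99]{hem} Herzlich, M., Moroianu, A.,
 Generalized Killing spinors and conformal eigenvalue estimates for
 Spin$^c$ manifolds, Ann. Global Anal. Geom. 17, 1999, 341--370.

\bibitem[HiM95]{him} Hijazi, O., Milhorat, J.--L.,
 Minoration des valeurs propres de l'op\'erateur de Dirac sur les vari\'et\'es
 spin K\"ahler--quaternioniennes, J. Math. Pures Appl. 74, 1995, 387--414.

\bibitem[Hom06]{hom} Homma, Y.,
 Estimating the eigenvalues on quaternionic K\"ahler manifolds,
 Internat. J. Math. 17, 2006, 665--691.

\bibitem[HoS26]{hs} Homma, Y., Semmelmann, U.,
 Eigenvalue estimates and stability of positive quaternion--K\"ahler
 manifolds, arXiv:2604.01333.

\bibitem[HLW26]{hlw} Hu, Z., Liu, K., Wan, X.,
 Transverse rational curves and the LeBrun--Salamon conjecture,
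 arXiv:2610.10410.

\bibitem[KSW98-1]{ksw2} Kramer, W., Semmelmann, U., Weingart, G.,
 Quaternionic Killing spinors, Ann. Global Anal. Geom. 16, 1998, 63--87.

\bibitem[KSW98-2]{ksw3} Kramer, W., Semmelmann, U., Weingart, G.,
 The first eigenvalue of the Dirac operator on quaternionic K\"ahler
 manifolds, Comm. Math. Phys. 199, 1998, 327--349.

\bibitem[KSW99]{ksw} Kramer, W., Semmelmann, U., Weingart, G.,
 Eigenvalue estimates for the Dirac operator on quaternionic K\"ahler
 manifolds, Math. Z. 230, 1999, 727--751; arXiv:dg-ga/9703021.

\bibitem[Mil06]{mil} Milhorat, J.--L.,
 A formula for the first eigenvalue of the Dirac operator on compact spin
 symmetric spaces, J. Math. Phys. 47, 2006.

\bibitem[NaP15]{nap} Nakad, R., Pilca, M.,
 Eigenvalue estimates of the spin$^c$ Dirac operator and harmonic forms on
 K\"ahler--Einstein manifolds, SIGMA 11, 2015, 054.

\bibitem[OAI26]{oai} OpenAI,
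 Contact Fano manifolds and the LeBrun--Salamon conjecture,
 Preprint, September 2026.

\bibitem[Par72]{par} Parthasarathy, R.,
 Dirac operator and the discrete series, Ann. of Math. 96, 1972, 1--30.

\bibitem[SeW02]{sw} Semmelmann, U., Weingart, G.,
 Vanishing theorems for quaternionic K\"ahler manifolds,
 J. Reine Angew. Math. 544, 2002, 111--132.

\bibitem[SeW10]{sw2} Semmelmann, U., Weingart, G.,
 The Weitzenb\"ock machine, Compos. Math. 146, 2010, 507--540.

\bibitem[Wer98]{wer} Werner, R.F.,
 Optimal cloning of pure states, Phys. Rev. A 58, 1998, 1827--1832.

\bibitem[Wol65]{wolf} Wolf, J.A.,
 Complex homogeneous contact manifolds and quaternionic symmetric spaces,
 J. Math. Mech. 14, 1965, 1033--1047.

\end{thebibliography}
\end{document}
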